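\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\title{A short proof of Lipschitz regularity for a homogeneous doubly nonlinear PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Hynd and Lindgren showed that viscosity solutions of
$$
|\partial_t u|^{p-2}\,\partial_t u-\div(|\nabla u|^{p-2}\nabla u)=0,\qquad p\ge 2,
$$
are locally Lipschitz in space and $(p-1)/p$-H\"older in time. We give a short proof of their estimate. The variables are doubled only once, and neither a preliminary continuity estimate nor the comparison principle is needed.
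\end{abstract}

\section{Introduction}
This note concerns interior estimates for the equation
\begin{equation}\label{eq:main}
|\partial_t u|^{p-2}\,\partial_t u-\Delta_p u=0,
\end{equation}
where $p\in[2,\infty)$ and $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$. Its solutions can be used to approximate extremals of the Poincar\'e inequality in $W^{1,p}_0$, see \cite{HL16}. Both terms in \eqref{eq:main} are odd and homogeneous of degree $p-1$, so every real multiple of a solution is a solution.

\subsection{Main result}
The estimate is formulated in the cylinders
$$
Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^{\frac p{p-1}},t_0].
$$

\begin{thm}[Hynd and Lindgren]\label{thm:main}
Let $u$ be a viscosity solution of \eqref{eq:main} in $\Omega\times I$, where $p\ge2$, $\Omega\subset\R^n$ is open and $I$ is an interval. If $Q_{2R}(x_0,t_0)\Subset\Omega\times I$, then
$$
|u(x,t)-u(y,s)|\le\frac{C(n,p)}{R}\,\|u\|_{L^\infty(Q_{2R}(x_0,t_0))}\left(|x-y|+|t-s|^{\frac{p-1}p}\right)
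$$
for all $(x,t),(y,s)\in Q_{R/2}(x_0,t_0)$.
\end{thm}

This is Theorem 1 in \cite{HL19}, and only the proof given here is new. The one result we quote is the parabolic theorem of sums, which is also used in \cite{HL19}. The application to large time behavior in that paper needs only the statement of Theorem \ref{thm:main}, and we do not repeat it.

\subsection{Known results}
The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It rests on the method of Ishii and Lions \cite{IL90}, carried out twice as in the work of Imbert, Jin and Silvestre \cite{IJS19}. A first argument gives a log-Lipschitz bound, and a second one uses this bound to reach Lipschitz continuity. The estimate in time is then derived from the comparison principle.

Our proof also uses the key idea of \cite{IL90}, that strict concavity of the modulus produces a negative second derivative. We combine it with a localization known from the weak Bernstein method. Barles \cite{Bar17} multiplies $|x-y|$ by a weight that blows up at the boundary, and composes the product with a convex or linear function. His results concern elliptic equations and parabolic equations that are linear in $\partial_tu$. See also Armstrong and Tran \cite{AT15} for a cutoff argument of this type. Concave exponential moduli like ours have been used for global estimates, for example in \cite{CLN17}. The passage from space to time regularity by a quadratic barrier is classical; see \cite[Lemma 9.1]{BBL02} and \cite[Lemma 3.1]{IJS19} for arguments of this kind.

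\subsection{The idea of the proof}
The usual way to localize the Ishii--Lions method is to maximize
$$
u(x,t)-u(y,t)-A\varphi(|x-y|)-B(|x|^2+|y|^2+t^2).
$$
The gradients at $x$ and $y$ then differ by $2B(x+y)$. For a Lipschitz modulus such as $\varphi(\delta)=\delta-\delta^\gamma$, the relative gain from concavity, $\delta|\varphi''(\delta)|/\varphi'(\delta)$, tends to zero with $\delta=|x-y|$. One must therefore know beforehand that $x+y$ tends to zero at some rate. This is why two rounds are used.

We maximize instead
$$
u(x,t)-u(y,t)-(1-e^{-\theta}),\qquad \theta=\frac{|x-y|}{\e(1+t-|x|^2)}.
$$
By homogeneity, we can normalize the derivatives at the maximum point so that the gradients have length about one and the matrices are bounded. In that range the equation is a Lipschitz function of its arguments. Concavity now gains a fixed multiple of $\theta$, while every error caused by the localization is $O(\e\theta)$. A small $\e$ gives a contradiction, however small $\theta$ is.

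\subsection{Plan of the paper}
Section \ref{sec:pre} recalls viscosity solutions and the theorem of sums. The estimates in space and in time are proved in Sections \ref{sec:lip} and \ref{sec:time}. Theorem \ref{thm:main} follows by scaling in Section \ref{sec:proof}.

\section{Notation and prerequisites}\label{sec:pre}
We write $Q_r=Q_r(0,0)$ and $\osc_Qu=\sup_Qu-\inf_Qu$, and $\|X\|$ denotes the operator norm of a symmetric matrix $X$. Equation \eqref{eq:main} reads $J(\partial_tu)=F(\nabla u,\nabla^2u)$, where
$$
J(\alpha)=|\alpha|^{p-2}\alpha,\qquad F(a,X)=|a|^{p-2}\left(\tr X+(p-2)\frac{Xa\cdot a}{|a|^2}\right).
$$
Since $p\ge2$, the function $J$ is an increasing, locally Lipschitz bijection of $\R$. The function $F$ is linear in $X$, even in $a$ and smooth for $a\ne0$, and it extends continuously to $a=0$.

\begin{de}\label{def:visc}
A continuous function $u$ on $\Omega\times I$ is a \emph{viscosity subsolution} of \eqref{eq:main} if $J(\partial_t\phi)\le F(\nabla\phi,\nabla^2\phi)$ at $(x,t)\in\Omega\times I$ whenever $\phi$ is $C^{2,1}_{x,t}$ and the maximum of $u-\phi$ over some cylinder $B_r(x)\times(t-r,t]$ is attained at $(x,t)$. It is a \emph{viscosity solution} if both $u$ and $-u$ are subsolutions.
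\end{de}

This is the notion of solution in \cite{HL19}. As in \cite{CIL92}, we write $(\alpha,a,X)\in\mathcal P^{2,+}u(x,t)$ if
$$
u(x+h,t+k)\le u(x,t)+\alpha k+a\cdot h+\tfrac12Xh\cdot h+o(|h|^2+|k|),
$$
and $\overline{\mathcal P}^{2,+}u(x,t)$ consists of the limits of such triples at points tending to $(x,t)$. At interior points, a subsolution satisfies
\begin{equation}\label{eq:jets}
J(\alpha)\le F(a,X)\quad\text{for all }(\alpha,a,X)\in\overline{\mathcal P}^{2,+}u(x,t).
\end{equation}
For triples in $\mathcal P^{2,+}$ this follows by testing with the polynomial with coefficients $(\alpha-\eta,a,X+\eta\Id)$ and letting $\eta\downarrow0$. It passes to limits since $J$ and $F$ are continuous.

\begin{thm}[Theorem of sums, {\cite[Theorem 8.3]{CIL92}}]\label{thm:sums}
Let $u_i$ be continuous in a neighborhood $U_i\subset\R^{n+1}$ of $(\hat x_i,\hat t)$, $i=1,2$, and let $\psi$ be smooth near $(\hat x_1,\hat x_2,\hat t)$. Suppose that
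$$
u_1(x_1,t)+u_2(x_2,t)-\psi(x_1,x_2,t)
$$
has a local maximum at that point. Suppose also that, among the triples $(\alpha,a,X)\in\mathcal P^{2,+}u_i(x,t)$ with $(x,t)\in U_i$, any bound on $|a|+\|X\|$ implies an upper bound on $\alpha$. Then for each $\mu>0$ there are $(\alpha_i,\nabla_{x_i}\psi,X_i)\in\overline{\mathcal P}^{2,+}u_i(\hat x_i,\hat t)$ with $\alpha_1+\alpha_2=\partial_t\psi$ and
$$
-\Big(\frac1\mu+\|D^2\psi\|\Big)\Id\le\begin{bmatrix}X_1&0\\0&X_2\end{bmatrix}\le D^2\psi+\mu(D^2\psi)^2.
$$
\end{thm}

Here and below, $D$ denotes differentiation in all $2n$ space variables, and derivatives of $\psi$ are evaluated at the maximum point. The homogeneity of \eqref{eq:main} lets us normalize the conclusion.

\begin{lem}\label{lem:sums}
Let $u$ be a viscosity solution of \eqref{eq:main}. Suppose that $u(x,t)-u(y,t)-\psi(x,y,t)$ has a local maximum at an interior point near which $\psi$ is smooth. Given numbers $\lambda,\delta>0$, set
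$$
(a,-b)=\lambda D\psi,\qquad M=\lambda\delta D^2\psi.
$$
Then there are $\alpha,\beta\in\R$ and symmetric matrices $X,Y$ such that
\begin{gather}
J(\alpha)\le F(a,X),\qquad J(\beta)\ge F(b,Y),\qquad\alpha-\beta=\lambda\delta^{\frac1{p-1}}\partial_t\psi,\label{eq:ineq}\\
-(4+\|M\|)\Id\le\begin{bmatrix}X&0\\0&-Y\end{bmatrix}\le M+\tfrac14M^2.\label{eq:matrix}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:jets}, Theorem \ref{thm:sums} applies to $u_1=u$ and $u_2=-u$. Take $\mu=\lambda\delta/4$ and put
$$
(\alpha,-\beta)=\lambda\delta^{\frac1{p-1}}(\alpha_1,\alpha_2),\qquad(X,-Y)=\lambda\delta(X_1,X_2).
$$
Now multiply the inequalities \eqref{eq:jets} for $u_1$ and $u_2$ by $\lambda^{p-1}\delta$, and the matrix inequality by $\lambda\delta$.
\end{proof}

\section{Lipschitz continuity}\label{sec:lip}

\begin{prop}\label{prop:lip}
Let $u\in C(\overline{Q_2})$ be a viscosity solution of \eqref{eq:main} in $Q_2$ with $\osc_{Q_2}u\le1/2$. There is $L=L(n,p)$ such that
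$$
|u(x,t)-u(y,t)|\le L|x-y|\quad\text{for all }(x,t)\in Q_{1/2}\text{ and }y\in\overline{B_2}.
$$
\end{prop}

\begin{proof}
Let $\sigma>0$, and let $\e\in(0,1/4]$ be a constant to be chosen in terms of $n$ and $p$. On the set where $|x|^2-1<t<0$ and $|y|\le2$, define
$$
\delta=|x-y|,\qquad\rho=\e(1+t-|x|^2),\qquad\theta=\frac\delta\rho,\qquad\psi=1-e^{-\theta}+\frac\sigma{|t|}.
$$
We claim that
$$
\Phi(x,y,t):=u(x,t)-u(y,t)-\psi(x,y,t)\le0.
$$
Since $1-e^{-\theta}\le\theta$, and $\rho\ge\e/4$ in $Q_{1/2}$, the proposition follows with $L=4/\e$ by applying the claim to $\pm u$ and letting $\sigma\to0$. The time $t=0$ is included by continuity.

Suppose that $\Phi$ takes a value $m>0$. On the set $\{\Phi\ge m\}$ we have $\psi<1/2$, so $\theta<1$ and $|t|\ge2\sigma$. There we also have $u(x,t)-u(y,t)\ge m$, so uniform continuity gives some $c>0$ with
$$
c\le\delta<\rho\le1/4.
$$
Hence this set is compact, and on it $|x|<1$ and $|y|<5/4$. It follows that $\Phi$ attains its maximum at an interior point $(x,y,t)$ with $0<\delta<1$ and $0<\theta<1$. In particular, $\psi$ is smooth near this point.

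From now on we work at this point and put
$$
\nu=\frac{x-y}{|x-y|},\qquad\lambda=\rho e^\theta.
$$
The constants $C$, and those implicit in $O(\cdot)$, depend only on $n$ and $p$.

\medskip\noindent{\bf Step 1: The derivatives of $\psi$.}
Differentiating $\rho\theta=\delta$ twice gives
$$
v:=\rho D\theta=D\delta-\theta D\rho,\qquad
\rho D^2\theta=D^2\delta-D\theta\otimes D\rho-D\rho\otimes D\theta-\theta D^2\rho.
$$
Since $D\delta=(\nu,-\nu)$, $D\rho=(-2\e x,0)$ and $\sigma/|t|$ is increasing, we find
\begin{equation}\label{eq:first}
\lambda D\psi=v=(\nu+2\e\theta x,-\nu),\qquad\lambda\partial_t\psi\ge\rho\,\partial_t\theta=-\e\theta.
\end{equation}
Using $\delta D\theta=\theta v$, we also obtain
\begin{align*}
M:=\lambda\delta D^2\psi&=\delta\rho\,(D^2\theta-D\theta\otimes D\theta)\\
&=\delta D^2\delta-\theta\left(v\otimes v+v\otimes D\rho+D\rho\otimes v+\delta D^2\rho\right).
\end{align*}
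Both $D\rho$ and $D^2\rho$ are $O(\e)$, so the last parenthesis is $D\delta\otimes D\delta+O(\e)$. Therefore
\begin{equation}\label{eq:second}
M=M_0+O(\e\theta),\qquad M_0=\begin{bmatrix}Z&-Z\\-Z&Z\end{bmatrix},\qquad Z=\Id-(1+\theta)\,\nu\otimes\nu.
\end{equation}

\medskip\noindent{\bf Step 2: The gain from concavity.}
Let $\alpha,\beta,X,Y$ be given by Lemma \ref{lem:sums}. As $\|M_0\|\le2$, it follows from \eqref{eq:matrix} and \eqref{eq:second} that $\|X\|,\|Y\|\le C$ and
$$
\begin{bmatrix}X&0\\0&-Y\end{bmatrix}\le M_0+\tfrac14M_0^2+C\e\theta\Id.
$$
The matrix $M_0$ annihilates every vector $(\xi,\xi)$, and it has the eigenvector $(\nu,-\nu)$ with eigenvalue $-2\theta$. Testing with these vectors yields
\begin{align*}
(X-Y)\xi\cdot\xi&\le C\e\theta\qquad\text{for }|\xi|=1,\\
(X-Y)\nu\cdot\nu&\le-4\theta+2\theta^2+C\e\theta\le-2\theta+C\e\theta.
\end{align*}
Computing the trace in an orthonormal basis containing $\nu$, we conclude that
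\begin{equation}\label{eq:gain}
F(\nu,X)-F(\nu,Y)\le-2(p-1)\theta+C\e\theta.
\end{equation}

\medskip\noindent{\bf Step 3: The contradiction.}
Define $\gamma$ by $J(\gamma)=F(\nu,Y)$, so that $|\gamma|\le C$. By \eqref{eq:ineq}, \eqref{eq:first} and $\delta<1$,
$$
\alpha\ge\beta-\e\theta\ge\gamma-\e\theta.
$$
The function $J$ is increasing and Lipschitz on bounded sets. Moreover, $|2\e\theta x|\le1/2$, and $F(\cdot,X)$ has Lipschitz constant at most $C$ on $\overline{B_{1/2}(\nu)}$. Thus
$$
F(\nu,Y)-C\e\theta\le J(\gamma-\e\theta)\le J(\alpha)\le F(\nu+2\e\theta x,X)\le F(\nu,X)+C\e\theta.
$$
Together with \eqref{eq:gain}, this gives $2(p-1)\theta\le C\e\theta$. Since $\theta>0$, this is impossible when $\e=\e(n,p)$ is small enough.
\end{proof}

\section{H\"older regularity in time}\label{sec:time}
The estimate in time follows from Proposition \ref{prop:lip} by using a paraboloid as test function in Definition \ref{def:visc}.

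\begin{prop}\label{prop:time}
Under the assumptions of Proposition \ref{prop:lip},
$$
|u(x,t)-u(x,s)|\le C(n,p)\,|t-s|^{\frac{p-1}p}\quad\text{for all }(x,t),(x,s)\in Q_{1/2}.
$$
\end{prop}

\begin{proof}
We may assume that $s<t$. Put
$$
r=(t-s)^{\frac{p-1}p}<\frac12,\qquad K=2L\Big(\frac{n+p}r\Big)^{\frac1{p-1}},
$$
and let $(y,\tau)$ be a maximum point of
$$
w(y,\tau)=u(y,\tau)-\frac Lr|y-x|^2-K(\tau-s)
$$
over $\overline{B_2}\times[s,t]$. From $w(y,\tau)\ge w(x,\tau)$ and Proposition \ref{prop:lip} we get
$$
\frac Lr|y-x|^2\le u(y,\tau)-u(x,\tau)\le L|y-x|.
$$
Hence $|y-x|\le r$, and in particular $y\in B_1$. If $\tau>s$, then Definition \ref{def:visc} gives
$$
K^{p-1}\le F\Big(\frac{2L}r(y-x),\frac{2L}r\Id\Big)\le(n+p-2)\frac{(2L)^{p-1}}r,
$$
contrary to the choice of $K$. So $\tau=s$, and
$$
u(x,t)-K(t-s)=w(x,t)\le w(y,s)\le u(y,s)\le u(x,s)+Lr.
$$
Since $K(t-s)=2L(n+p)^{\frac1{p-1}}r$, this shows that $u(x,t)-u(x,s)\le Cr$. The same argument applies to $-u$.
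\end{proof}

\section{Proof of the regularity theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=\|u\|_{L^\infty(Q_{2R}(x_0,t_0))}$, which we may assume is positive. The function
$$
\tilde u(x,t)=\frac1{4N}\,u\big(x_0+Rx,\;t_0+R^{\frac p{p-1}}t\big)
$$
is continuous on $\overline{Q_2}$, solves \eqref{eq:main} in $Q_2$, and has oscillation at most $1/2$ there. Propositions \ref{prop:lip} and \ref{prop:time} give
$$
|\tilde u(x,t)-\tilde u(y,s)|\le C(n,p)\left(|x-y|+|t-s|^{\frac{p-1}p}\right)
$$
for $(x,t),(y,s)\in Q_{1/2}$. Written in terms of $u$, this is the asserted estimate.
\end{proof}

\end{document}
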